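\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Parabolic stochastic Volterra equations]
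{Sharp kernel conditions for path regularity\\ of parabolic stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a linear Volterra equation whose operator has a bounded $H^\infty$-calculus and whose noise is an arbitrary local martingale. The solution inherits the path regularity of the noise and satisfies a maximal inequality, in the whole parabolic range of angles and on $L^r$-spaces. For the kernel $a$ it suffices that $\Re(\lambda\hat a(\lambda))\ge0$, or that $a$ is $1$-regular and its primitive satisfies a dyadic $q$-variation bound with $q<2$. This bound is automatic for $a\ge0$. The result is false for $q=2$, already for the Laplacian and a single Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the trajectories of the solution to
\begin{equation}\label{eq:SV}
u(t)=u_0+\int_0^t a(t-s)Au(s)\,ds+L(t),\qquad t\ge0.
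\end{equation}
The operator $A$ is closed and densely defined on a Hilbert space or an $L^r$-space $X$, the scalar kernel $a$ is locally integrable, and $L$ is an $X$-valued local martingale. We ask for which $A$ and $a$ the solution is c\`adl\`ag, or continuous, whenever $L$ is. The deterministic theory, and its origin in materials with memory, can be found in Pr\"uss' book \cite{Pruss}. For Wiener noise there are results on H\"older continuity and maximal regularity, see \cite{BGK,DL}. They do not settle our question, since a general martingale has no prescribed modulus of continuity.

Peszat and Zabczyk \cite{PZ} gave a positive answer for self-adjoint $A\le0$, provided that the Laplace transform of $a$ satisfies $\Re(\lambda\hat a(\lambda))\ge0$ on a half-plane. They adapted the dilation method of Hausenblas and Seidler \cite{HS}; see also \cite{HK} for a later use of this argument. Schnaubelt and Veraar \cite[Theorem~3.3]{SV} replaced self-adjointness by a bounded $H^\infty$-calculus of angle $\phi_A<\pi/2$ on a Hilbert space. They assume that the equation is parabolic, that $a$ is $1$-regular, and that
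\begin{equation}\label{eq:old}
|\arg(\lambda\hat a(\lambda))|<\sigma\qquad\text{for some }\sigma<\tfrac\pi2-\phi_A.
\end{equation}
To our knowledge these two theorems are the most general ones for arbitrary martingale noise.

Condition \eqref{eq:old} has no counterpart in the deterministic theory. It makes the solution operators positive definite, and it excludes many parabolic problems. For instance, if $a(t)=t^{\beta-1}/\Gamma(\beta)$ with $\beta<1$, then it requires $\phi_A<\beta\pi/2$, whereas the equation is parabolic for $\phi_A<\pi-\beta\pi/2$. There are also positive, $1$-regular kernels to which neither theorem applies, even for the Laplacian.

In Theorem~\ref{thm:main} we obtain regular paths in the whole parabolic range, under either of two conditions on the kernel. The first is the inequality of Peszat and Zabczyk, with no regularity assumption. This case already contains the theorem of \cite{SV}. The second involves no positivity. It asks that $a$ be $1$-regular and that its primitive have controlled $q$-variation across dyadic scales for some $q<2$, which holds for all $a\ge0$. In both cases we prove a maximal inequality for all moments $p\ge1$, and we admit closed subspaces of $L^r$ with $1<r<\infty$. Theorem~\ref{thm:sharp} shows that the range $q<2$ is optimal. The result fails for $q=2$, and for kernels with almost decreasing $|\hat a|$ the variation bound is necessary for every $q>2$. In particular, \eqref{eq:old} cannot simply be deleted from \cite{SV}.

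We do not construct a dilation. We first prove a maximal inequality for the scalar equations in which $A$ is replaced by a complex number, uniformly over a sector. In the second case this rests on an inequality for scalar kernels that may oscillate on every scale (Proposition~\ref{prop:scalar}). The scalar bounds are then carried over to $A$ by square functions, using a representation of the functional calculus due to Kalton and Weis \cite{KaW}. The counterexamples come from martingales which choose their next period of activity according to the sign of their last increment.

For $a=1$, the $H^\infty$-calculus was used to prove maximal inequalities by Seidler \cite{Sei} and by Veraar and Weis \cite{VW}. Veraar and van Winden \cite{VvW} recently found analytic semigroups with unbounded stochastic convolutions. There the operator is responsible for the failure, while in our examples it is the kernel. Maximal inequalities for other classes of scalar kernels are proved in \cite{BKO,Pan}.

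\section{Preliminaries}

We write $\Sigma_\phi=\{z\ne0:|\arg z|<\phi\}$, and $*$ denotes convolution on $\R_+$. The constant $C$ may change from line to line. It never depends on the spectral parameter $\mu$ or on the martingale.

\subsection{Volterra equations}
A \emph{resolvent} for $(a,A)$ is a strongly continuous family $(S(t))_{t\ge0}$ in $\calL(X)$ which commutes with $A$ and satisfies $S(t)x=x+(a*SAx)(t)$ for $x\in D(A)$, see \cite{Pruss}. Our standing assumption on the kernel is the following.
\begin{enumerate}
\item[(P)] There are $w\ge1$, $w_0<w$ and $\theta\in(0,\pi)$ such that $e^{-w_0t}a(t)$ is integrable on $\R_+$ and $\hat a(\lambda)\in\Sigma_\theta$ for $\Re\lambda\ge w$.
\end{enumerate}
We call $a$ \emph{$1$-regular} if $|\lambda\hat a'(\lambda)|\le c|\hat a(\lambda)|$ for $\Re\lambda\ge w$ and some $c\ge1$. We fix $\psi\in(0,\pi-\theta)$ and $n_0\in\N$ with $2^{n_0}\ge2w$, and we put
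\[
b(t)=\int_0^ta(s)\,ds,\qquad \alpha_j=\sup_{i\ge j}|\hat a(2^i)|\quad(j\ge n_0).
\]
The numbers $\alpha_j$ are positive and decrease to $0$.

For $\mu\in\C$ let $s_\mu$ solve $s_\mu+\mu a*s_\mu=1$. The Neumann series $s_\mu'=\sum_{n\ge1}(-\mu)^na^{*n}$ converges in an exponentially weighted $L^1$-space, uniformly for $\mu$ in a given bounded set. Hence $\mu\mapsto s_\mu\in W^{1,1}(0,T)$ is entire for each $T$. We have
\[
\lambda\hat s_\mu(\lambda)=m_\mu(\lambda):=(1+\mu\hat a(\lambda))^{-1}
\]
for large $\Re\lambda$. Since $\theta+\psi<\pi$, there is $c_0>0$ with
\begin{equation}\label{eq:sector}
|1+\mu z|\ge c_0(1+|\mu z|),\qquad \mu\in\Sigma_\psi,\ z\in\Sigma_\theta.
\end{equation}

For a function or a sequence $k$, let $\var_q(k)$ be the supremum of the numbers $(\sum_i|k(t_{i+1})-k(t_i)|^q)^{1/q}$ over all finite increasing families $(t_i)$. With $I_j=[2^{-j-1},2^{-j}]$ and $\osc_j(k)=\sup_{t,t'\in I_j}|k(t)-k(t')|$, we define the \emph{dyadic $q$-variation}
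\[
[k]_{q,n}=\var_q\big((k(2^{-j}))_{j\ge n}\big)+\Big(\sum_{j\ge n}\osc_j(k)^q\Big)^{1/q}.
\]
For arbitrary numbers $c_j$ it satisfies
\begin{equation}\label{eq:compare}
[k]_{q,n}\le\var_q\big((c_j)_{j\ge n}\big)+4\Big(\sum_{j\ge n}\sup_{I_j}|k-c_j|^q\Big)^{1/q}.
\end{equation}

\begin{definition}
Let $q\in[1,\infty)$. The kernel $a$ satisfies $(V_q)$ if there is a constant $C$ such that $[b]_{q,n}\le C|\hat a(2^n)|$ for all $n\ge n_0$.
\end{definition}

Only large $n$ matter here. Every $a\ge0$ satisfies $(V_1)$, since in this case $[b]_{1,n}=2b(2^{-n})\le2e\,\hat a(2^n)$.

Smoothness on each single scale is measured by
\[
\calR_T(k)=\sup_{0<t\le T}\Big(t\int_{t/2}^t|k'(\tau)|^2\,d\tau\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
\int_{t'}^t|k'(\tau)|\,d\tau\le\calR_T(k)\Big(\frac{t-t'}t\Big)^{1/2},\qquad t/2\le t'\le t\le T.
\end{equation}
The next lemma is a variant of the inversion estimates in \cite[Section~0]{Pruss}.

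\begin{lemma}\label{lem:laplace}
Let $k$ be locally absolutely continuous on $[0,\infty)$, and let $k'$ have an absolutely convergent Laplace integral for large $\lambda$. Suppose that $m(\lambda)=\lambda\hat k(\lambda)$ extends holomorphically to $\Re\lambda>\gamma>0$. Let $\Theta\ge1$ and $\gamma T\le\Theta$.
\begin{enumerate}[\rm(i)]
\item If $|\lambda m'(\lambda)|\le K$ on this half-plane, then $\calR_T(k)\le C_\Theta K$. If also $|m|\le K$, then $|k|\le C_\Theta K$ on $[0,T]$.
\item If $|m(\lambda)|+|\lambda m'(\lambda)|\le K|\lambda/\gamma|^{1/4}$, then $|k(t)|\le CK$ for $\frac12\le\gamma t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $|\lambda m'(\lambda)|\le K|\lambda/\gamma|^{1/4}$ and $\frac12\le\gamma t\le\Theta$. The Laplace transform of $\tau k'(\tau)$ is $-m'$, so the Paley--Wiener theorem gives
\[
\int_0^\infty e^{-2\gamma\tau}|\tau k'(\tau)|^2\,d\tau\le CK^2/\gamma.
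\]
Thus $t\int_{t/2}^t|k'|^2\le C_\Theta K^2$. Moreover, $m(2\gamma)-k(t)=\int_0^\infty(e^{-2\gamma\tau}-\one_{[0,t]}(\tau))k'(\tau)\,d\tau$, and by Cauchy--Schwarz
\[
|m(2\gamma)-k(t)|^2\le CK^2\gamma^{-1}(4\gamma^2te^{2\gamma t}+t^{-1})\le C_\Theta K^2.
\]
This proves (ii). For (i), use the same bounds with $\max\{\gamma,1/t\}$ in place of $\gamma$.
\end{proof}

Suppose that $a$ is $1$-regular. Integrating $\hat a'/\hat a$ along a real segment and a circular arc, we obtain
\begin{equation}\label{eq:doubling}
C^{-1}|\lambda/\gamma|^{-c}\le\frac{|\hat a(\lambda)|}{|\hat a(\gamma)|}\le C|\lambda/\gamma|^c,
\qquad\Re\lambda\ge w,\ |\lambda|\ge\gamma\ge w.
\end{equation}
In particular, $|\hat a(\lambda)|\le C\alpha_j$ for $\Re\lambda\ge2^j$. For $\mu\in\Sigma_\psi$, estimate \eqref{eq:sector} yields
\[
|m_\mu|+|\lambda m_\mu'|\le C(1+|\mu\hat a|)^{-1},\qquad |1-m_\mu|+|\lambda m_\mu'|\le C|\mu\hat a|.
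\]
Put $\kappa=1/(4c)$. By \eqref{eq:doubling}, the first right-hand side is at most $C|\lambda/\gamma|^{1/4}(1+|\mu\hat a(\gamma)|)^{-\kappa}$ for $\Re\lambda\ge\gamma$. We apply Lemma~\ref{lem:laplace} to $s_\mu$, $1-s_\mu$ and $b$. For $\mu\in\Sigma_\psi$ and $j\ge n_0$ it follows that
\begin{align}
\sup_{[0,T]}|s_\mu|+\calR_T(s_\mu)&\le C_T,&\calR_{2^{-j}}(b)&\le C\alpha_j,\label{eq:basic1}\\
\sup_{I_j}|s_\mu|&\le C(1+|\mu\hat a(2^j)|)^{-\kappa},&\sup_{[0,2^{-j}]}|1-s_\mu|&\le C|\mu|\alpha_j.\label{eq:basic2}
\end{align}

To compare $s_\mu$ with $b$ we use the bilinear expression
\[
E(f,g)(t)=\int_0^t(f(t)-f(t-x))g'(x)\,dx=\iint_{x,y\le t\le x+y}f'(y)g'(x)\,dx\,dy.
\]
It is symmetric in $f$ and $g$. Since $a*s_\mu=bs_\mu-E(s_\mu,b)$, the equation for $s_\mu$ becomes
\begin{equation}\label{eq:identity}
s_\mu\,(1+\mu b)=1+\mu E(b,s_\mu).
\end{equation}

\begin{lemma}\label{lem:E}
Let $f,g\in W^{1,1}(0,2^{-j})$ satisfy $\calR_{2^{-j}}(f),\calR_{2^{-j}}(g)\le1$. For $\delta\in(0,1)$ we have
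\[
\sup_{I_j}|E(f,g)|\le C_\delta\,\zeta^{1-\delta},\qquad\text{where }\ \zeta=\sum_{i\ge j}2^{(j-i)/2}\osc_i(f)\le4.
\]
\end{lemma}

\begin{proof}
The bound on $\zeta$ follows from \eqref{eq:holder}. Let $t\in I_j$. For $x\le t/2$ we have
\[
|f(t)-f(t-x)|\le\min\{2\zeta,(x/t)^{1/2}\}\le2\zeta^{1-\delta}(x/t)^{\delta/2}
\]
and $\int_{x/2}^x|g'|\le1$. So the integral over $(0,t/2)$ is at most $C_\delta\zeta^{1-\delta}$. For $y\le t$ we have $|f(t)-f(y)|\le\sum_{i\ge j}\osc_i(f)\one_{\{y\le2^{-i}\}}$. Hence the integral over $(t/2,t)$ is at most $t^{-1/2}\|f(t)-f\|_{L^2(0,t/2)}\le\sqrt2\,\zeta$.
\end{proof}

\subsection{Functional calculus}
We follow \cite{Haase}. Sectorial operators are injective and have dense domain and range. If a sectorial operator $B$ has a \emph{bounded $H^\infty(\Sigma_\omega)$-calculus}, then $f\mapsto f(B)$ is a bounded algebra homomorphism from $H^\infty(\Sigma_\omega)$ to $\calL(X)$ which extends the rational calculus. The \emph{convergence lemma} \cite[Section~5.1]{Haase} states that $f_n(B)\to f(B)$ strongly if $f_n\to f$ pointwise and boundedly on $\Sigma_\omega$. On a Hilbert space, a calculus that is bounded for one angle is bounded for every angle larger than the angle of sectoriality. This is a theorem of McIntosh, see \cite[Theorem~7.3.1]{Haase}.

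\subsection{Martingale inequalities}
In this subsection $M_n=\sum_{i\le n}d_i$, $0\le n\le N$, is a finite martingale on an arbitrary filtered probability space, and $M^*=\max_n\|M_n\|$. We use three known results.

\emph{Young's inequality} \cite{Young}. For scalar sequences and $1/p+1/q>1$,
\[
\Big|\sum_ic_id_i\Big|\le C_{p,q}\big(\max_i|c_i|+\var_q(c)\big)\var_p(M).
\]

\emph{L\'epingle's inequality} \cite{Lep}. For scalar $M$ and $p>2$, $\|\var_p(M)\|_2\le C_p\|M^*\|_2$.

\emph{Extrapolation} (\cite{MT}, see also \cite[Section~3.5]{HNVW}). Let $Y,Z$ be Banach spaces, $U_1,\dots,U_N\in\calL(Y,Z)$ and $1<p_0<\infty$. If $\|\sum_iU_id_i\|_{p_0}\le\|M^*\|_{p_0}$ for all $Y$-valued martingales, then $\|\sum_iU_id_i\|_p\le C_{p,p_0}\|M^*\|_p$ for all of them and all $1\le p<\infty$. The constant comes from Davis' decomposition and a good-$\lambda$ inequality, and depends only on $p$ and $p_0$.

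We also need a self-normalized moment bound. Its proof uses the exponential supermartingale of Bercu and Touati \cite{BT}.

\begin{lemma}\label{lem:self}
Let $M$ be scalar, $v_i=|d_i|^2+\E(|d_i|^2|\F_{i-1})$ and $V=\sum_iv_i$. For $p>2$ and numbers $|c_i|\le1$ we have, with $0/0=0$,
\[
\E\frac{|\sum_ic_id_i|^p}{V^{p/2-1}}\le C_p\,\E V.
\]
\end{lemma}

\begin{proof}
It suffices to treat $X_n=\sum_{i\le n}x_i$ with $x_i=\Re(c_id_i)$. From $e^{x-x^2/2}\le1+x+x^2/2$ we get $\E(e^{\lambda x_i-\lambda^2v_i/2}|\F_{i-1})\le1$ for $\lambda\in\R$. Let $y>0$ and $\tau=\inf\{n:|X_n|>y\}$. Taking $\lambda=\pm1/y$ and starting at $\tau$, we obtain
\[
\E\big[\one_{\{\tau\le N\}}\cosh((X_N-X_\tau)/y)\,e^{-V/(2y^2)}\big]\le\P(X^*>y).
\]
On $\Omega_y=\{y^2/4<V\le y^2\}$ we have $|X_\tau|\le2y$ if $\tau\le N$, and $|X_N|\le y$ otherwise. Therefore
\[
\E\big[\one_{\Omega_y}|X_N|^pV^{1-p/2}\big]\le C_py^2\,\P(X^*>y)+C_p\E[\one_{\Omega_y}V].
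\]
Now sum over $y\in2^{\mathbb Z}$ and use Doob's inequality $\E(X^*)^2\le4\E V$.
\end{proof}

Fix $T\ge1$. For a continuous map $K:[0,T]\to\calL(X)$, let $\calM_p(K)$ be the least constant such that
\begin{equation}\label{eq:defM}
\Big\|\sup_{t\le T}\Big\|\sum_{t_i\le t}K(t-t_i)d_i\Big\|\,\Big\|_p\le\calM_p(K)\|M^*\|_p
\end{equation}
for all finite $X$-valued martingales and all deterministic times $0\le t_1<\dots<t_N\le T$. For $X=\C$ and $p=2$ we write $\calM(k)$. Testing with one increment and summing by parts, we see that
\begin{equation}\label{eq:trivial}
\|k\|_\infty\le\calM(k)\le|k(0)|+\|k'\|_{L^1(0,T)}.
\end{equation}

For $K\in W^{1,1}(0,T;\calL(X))$ and a c\`adl\`ag process $L$ with $L(0)=0$, we define pathwise
\[
K\diamond L=K(0)L+K'*L.
\]
The second term is continuous. If $L$ is a step process with jumps $d_i$ at the times $t_i$, then $K\diamond L$ is the sum in \eqref{eq:defM}. A c\`adl\`ag martingale can be discretized along the dyadic partitions of $[0,T]$. The corresponding processes converge to $K\diamond L$ at each partition point, by dominated convergence. Fatou's lemma and right continuity thus give
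\begin{equation}\label{eq:conttime}
\big\|\sup_{t\le T}\|K\diamond L(t)\|\,\big\|_p\le\calM_p(K)\,\big\|\sup_{t\le T}\|L(t)\|\,\big\|_p.
\end{equation}

\section{The main result}

From now on $X$ is a separable complex Banach space which is isomorphic to a closed subspace of $L^r(\mathcal O)$, where $1<r<\infty$ and $\mathcal O$ is a $\sigma$-finite measure space. All separable Hilbert spaces are of this form. The filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions, $u_0:\Omega\to X$ is $\F_0$-measurable, and $L$ is a c\`adl\`ag $X$-valued local martingale with $L(0)=0$. We use the solution concept of \cite{PZ,SV}.

\begin{definition}
A \emph{weak solution} of \eqref{eq:SV} is a measurable process $u$, with almost all paths in $L^1_{\rm loc}([0,\infty);X)$, such that for each $t\ge0$ and $x^*\in D(A^*)$, almost surely,
\[
\lb u(t),x^*\rb=\lb u_0,x^*\rb+\int_0^ta(t-s)\lb u(s),A^*x^*\rb\,ds+\lb L(t),x^*\rb.
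\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ and $a$ have the following properties.
\begin{enumerate}[\rm(1)]
\item For some $\rho\in\C$, the operator $B=\rho-A$ is sectorial and has a bounded $H^\infty(\Sigma_\omega)$-calculus.
\item The kernel satisfies {\rm(P)} with $\theta+\omega<\pi$.
\item At least one of the next two conditions holds:
\begin{enumerate}[\rm(a)]
\item $\Re(\lambda\hat a(\lambda))\ge0$ for $\Re\lambda\ge w$;
\item $a$ is $1$-regular and satisfies $(V_q)$ for some $q<2$.
\end{enumerate}
\end{enumerate}
Then $(a,A)$ has a resolvent $S$, and \eqref{eq:SV} has a weak solution $u$, unique up to modification, such that $u-L$ has continuous paths. In particular, $u$ is c\`adl\`ag, and it is continuous if $L$ is. For $1\le p<\infty$ and $T<\infty$,
\begin{equation}\label{eq:max}
\E\sup_{t\le T}\|u(t)\|^p\le C_{p,T}\Big(\E\|u_0\|^p+\E\sup_{t\le T}\|L(t)\|^p\Big).
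\end{equation}
If $X$ is a Hilbert space and $L$ is a local $L^2$-martingale, then $u(t)=S(t)u_0+\int_0^tS(t-s)\,dL(s)$.
\end{theorem}

The hypotheses of \cite[Theorem~3.3]{SV} imply (1), (2) and (3a). In the notation used there, one takes $\theta=\pi-\phi$ and $\omega\in(\phi_{A-\rho},\phi)$. Condition (3b) holds for every nonnegative $1$-regular kernel.

To state the converse, let $A$ be the Dirichlet Laplacian on $X=L^2(0,\pi)$, which satisfies (1) for every $\omega>0$. Let $W$ be a real $(\F_t)$-Brownian motion, and let $a$ be $1$-regular with (P). The resolvent exists by \eqref{eq:basic1} and the spectral theorem. So \eqref{eq:SV} has a weak solution for each $L^2$-martingale, by \cite[Proposition~2]{PZ}. We say that $a$ \emph{produces unbounded paths} if there is a predictable process $g$ with $\int_0^\infty\|g\|^2\,dt\le1$ such that the weak solution for $u_0=0$ and $L=\int g\,dW$ satisfies
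\[
\sup_{t\in[0,1]\cap\mathbb Q}\|u(t)\|=\infty\quad\text{almost surely.}
\]

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[\rm(i)]
\item Let $a$ be $1$-regular with {\rm(P)}. If $\sup_n[b]_{q,n}/\alpha_n=\infty$ for some $q>2$, then $a$ produces unbounded paths.
\item There is a real $1$-regular kernel $a\in L^1(\R_+)$ which satisfies $(V_2)$, satisfies {\rm(P)} with arbitrarily small $\theta$, and produces unbounded paths.
\end{enumerate}
\end{theorem}

If $|\hat a|$ is almost decreasing, in the sense that $\alpha_n\le C|\hat a(2^n)|$, then (i) says that $(V_q)$ is necessary for every $q>2$.

Theorem~\ref{thm:main} is based on three propositions. The first is a maximal inequality for scalar kernels.

\begin{proposition}\label{prop:scalar}
Let $1\le q<2$, $n\in\N$ and $k\in W^{1,1}(0,T)$. Then
\[
\calM(k)\le C_{q,n,T}\big(\|k\|_\infty+\calR_T(k)+[k]_{q,n}\big).
\]
\end{proposition}

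\begin{proof}
We may assume that the sum in brackets equals $1$. Let $k_0$ be affine on each $I_j$, $j\ge n$, and equal to $k$ at the endpoints of these intervals, at $0$, and on $[2^{-n},T]$. An increment of $k_0$ in $(0,2^{-n}]$ splits into one increment between points $2^{-j}$ and at most two increments inside single intervals $I_j$. Together with \eqref{eq:holder}, this gives $\var_q(k_0)\le C$. Choose an exponent larger than $2$ and smaller than the conjugate exponent of $q$. The inequalities of Young and L\'epingle then show $\calM(k_0)\le C$.

It remains to treat $k-k_0=\sum_{j\ge n}h_j$, where $h_j=\one_{I_j}(k-k_0)$. Put $\sigma_j=\osc_j(k)\le1$ and discard all $j$ with $\sigma_j=0$. Fix $p>6$ with $(2p-12)/(p+2)\ge q$. We have $|h_j|\le\sigma_j$, and $|h_j(t)-h_j(t')|\le C(2^j|t-t'|)^{1/2}$ on $\R$. Hence
\begin{equation}\label{eq:hj}
|h_j(t)-h_j(t')|\le C\sigma_j^{1-4/p}(2^j|t-t'|)^{2/p}.
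\end{equation}
Let $d_i,t_i$ be as in \eqref{eq:defM} and $v_i,V$ as in Lemma~\ref{lem:self}. Let $\mathcal D_j$ be the family of closed dyadic intervals of length $2^{-j-2}$. For $J\in\mathcal D_j$ set
\[
Y_j(t)=\sum_ih_j(t-t_i)d_i,\qquad V_J=\sum_{t_i\in J-I_j}v_i.
\]
For $t\in J$, only the indices occurring in $V_J$ contribute to $Y_j(t)$. These indices satisfy $2^{-j-2}\le t-t_i\le5\cdot2^{-j-2}$. So, if $J_j\in\mathcal D_j$ are intervals containing a common point $t$, we have the first of the bounds
\begin{equation}\label{eq:overlap}
\sum_jV_{J_j}\le3V,\qquad\sum_{J\in\mathcal D_j}V_J\le4V.
\end{equation}
The second holds because $t_i+I_j$ meets at most four members of $\mathcal D_j$.

By Lemma~\ref{lem:self} and \eqref{eq:hj}, for $t,t'\in J\in\mathcal D_j$,
\[
\E\frac{|Y_j(t)|^p}{V_J^{p/2-1}}\le C\sigma_j^p\,\E V_J,\qquad
\E\frac{|Y_j(t)-Y_j(t')|^p}{V_J^{p/2-1}}\le C\sigma_j^{p-4}(2^j|t-t'|)^2\,\E V_J.
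\]
The weight does not depend on $t$, and $Y_j$ is continuous. We can therefore chain along the successive bisections of $J$ in the weighted $L^p$-norm. The $l$-th bisection contributes a factor $2^{l/p}2^{-2l/p}$, which is summable. Thus
\[
\E\big[V_J^{1-p/2}\sup_J|Y_j|^p\big]\le C\sigma_j^{p-4}\,\E V_J.
\]
Define $Z\ge0$ by
\[
Z^p=\sum_j\sigma_j^{6-p}\sum_{J\in\mathcal D_j}V_J^{1-p/2}\sup_J|Y_j|^p.
\]
Then $\E Z^p\le C\sum_j\sigma_j^2\,\E V\le C\,\E V$. For every $t$, H\"older's inequality and \eqref{eq:overlap} yield
\[
\sum_j|Y_j(t)|\le Z\sum_j\sigma_j^{1-\frac6p}V_{J_j}^{\frac12-\frac1p}
\le Z(3V)^{\frac12-\frac1p}\Big(\sum_j\sigma_j^{\frac{2p-12}{p+2}}\Big)^{\frac12+\frac1p}
\le Z(3V)^{\frac12-\frac1p}.
\]
The right-hand side is independent of $t$. Its $L^2$-norm is at most $\|Z\|_p(3\E V)^{1/2-1/p}\le C(\E V)^{1/2}$, and $\E V=2\E|M_N|^2$.
\end{proof}

The second proposition says that $b$ and the family $(s_\mu)$ have the same variation exponent.

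\begin{proposition}\label{prop:variation}
Let $a$ be $1$-regular with {\rm(P)}, and let $1\le q<\tilde q<\infty$.
\begin{enumerate}[\rm(i)]
\item If $(V_q)$ holds, then $\sup_{\mu\in\Sigma_\psi}[s_\mu]_{\tilde q,n_0}<\infty$.
\item If $\sup_{\nu\in\N}[s_{\nu^2}]_{q,n_0}<\infty$, then $[b]_{\tilde q,n}\le C\alpha_n$ for $n\ge n_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first show that $|\hat a|$ is almost decreasing. Since $b(0)=0$, condition $(V_q)$ gives $|b|\le C|\hat a(2^i)|$ on $[0,2^{-i}]$ for all $i\ge n_0$. Combining this with \eqref{eq:doubling} and $|b(t)|\le Ce^{wt}$, we get
\[
|b(t)|\le C|\hat a(2^j)|(1+2^jt)^ce^{wt},\qquad t>0,\ j\ge n_0.
\]
Insert this into $\hat a(2^i)=\int_0^\infty2^ie^{-2^it}b(t)\,dt$ for $i\ge j$. It follows that
\begin{equation}\label{eq:almost}
|\hat a(2^j)|\le\alpha_j\le C|\hat a(2^j)|.
\end{equation}

The sets $\Lambda_l=\{j\ge n_0:2^{-l-1}<\alpha_j\le2^{-l}\}$, $l\in\mathbb Z$, are finite, possibly empty, intervals of integers. Put
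\[
\eps_j=\osc_j(b)/\alpha_j,\qquad\eta_j=2^{-j}+\sum_{i\ge n_0}2^{-|i-j|/2}\eps_i.
\]
Condition $(V_q)$ with $n=\min\Lambda_l$ gives $\sum_{j\in\Lambda_l}\eps_j^q\le C$, uniformly in $l$. Consequently,
\begin{equation}\label{eq:eta}
\sum_{j\in\Lambda_l}\eta_j^q\le C.
\end{equation}
Indeed, the terms with $i\in\Lambda_l$ form a convolution with a summable sequence. The contribution of the other terms decays geometrically with the distance of $j$ from the ends of $\Lambda_l$.

For $t\in I_j$ and $\tau>0$, the difference $|b(t)-b(\tau)|$ is at most
\[
\sum_{i\ge j}\alpha_i\eps_i\one_{\{\tau\le2^{-i}\}}
+\sum_{n_0\le i\le j}\alpha_i\eps_i\one_{\{\tau\ge2^{-i-1}\}}
+Ce^{w\tau}\one_{\{\tau\ge2^{-n_0}\}}.
\]
We integrate against $2^je^{-2^j\tau}\,d\tau$. By \eqref{eq:doubling} we have $\alpha_i\le C2^{c(j-i)}\alpha_j$ for $i\le j$, and $1\le C2^{cj}\alpha_j$. Hence
\begin{equation}\label{eq:bhat}
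|b(t)-\hat a(2^j)|\le\sum_{i\ge j}2^{j-i}\alpha_i\eps_i
+\sum_{i=n_0}^{j}e^{-2^{j-i-1}}\alpha_i\eps_i+Ce^{-2^{j-n_0-1}}\le C\alpha_j\eta_j.
\end{equation}

Let $x_j=|\mu|\alpha_j$ and $e_j=\sup_{I_j}|s_\mu-m_\mu(2^j)|$, and define $\delta\in(0,1)$ by $(1-\delta)^2\tilde q=q$. From \eqref{eq:sector} and \eqref{eq:almost} we have $|m_\mu(2^j)|\le C(1+x_j)^{-1}$. Identity \eqref{eq:identity} can be written as
\[
s_\mu-m_\mu(2^j)=\mu\,m_\mu(2^j)\big(E(b,s_\mu)+s_\mu\,(\hat a(2^j)-b)\big).
\]
By Lemma~\ref{lem:E} and \eqref{eq:basic1}, $|E(b,s_\mu)|\le C\alpha_j\eta_j^{1-\delta}$ on $I_j$. With \eqref{eq:bhat} we obtain $e_j\le C\min\{1,x_j\}\eta_j^{1-\delta}$. On the other hand, \eqref{eq:basic2} gives $e_j\le C(1+x_j)^{-\kappa}$. A geometric mean of these bounds is
\[
e_j\le C\min\{x_j^{1-\delta},x_j^{-\kappa\delta}\}\,\eta_j^{(1-\delta)^2}.
\]
On $\Lambda_l$ the number $x_j$ is comparable to $|\mu|2^{-l}$. Summing first over $\Lambda_l$ with \eqref{eq:eta}, and then over $l$, we find $\sum_je_j^{\tilde q}\le C$.

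In view of \eqref{eq:compare}, it remains to bound the $q$-variation of $(m_\mu(2^j))_{j\ge n_0}$. For nonempty $\Lambda_l$, let $\Lambda_l^+$ be $\Lambda_l$ together with the next integer. By $(V_q)$, \eqref{eq:eta} and \eqref{eq:bhat}, the sequence $\hat a(2^j)$ has $q$-variation at most $C2^{-l}$ on $\Lambda_l$, and hence also on $\Lambda_l^+$. Since
\[
m_\mu(2^i)-m_\mu(2^j)=\mu\,m_\mu(2^i)m_\mu(2^j)\big(\hat a(2^j)-\hat a(2^i)\big),
\]
the $q$-variation of $m_\mu(2^j)$ on $\Lambda_l^+$ is at most $C|\mu|2^{-l}(1+|\mu|2^{-l})^{-2}$. The sum over $l$ is bounded uniformly in $\mu$, and $\var_q$ is subadditive over adjacent intervals.

(ii) It suffices to consider large $n$. Choose $\mu=\nu^2$ with $\eps_0/4\le\mu\alpha_n\le\eps_0$, where $\eps_0$ is so small that \eqref{eq:basic2} gives $|1-s_\mu|\le\frac12$ on $[0,2^{-n}]$. On this interval
\[
1+\mu b=\frac1{s_\mu}+\frac{E(s_\mu,\mu b)}{s_\mu}.
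\]
We have $[1/s_\mu]_{\tilde q,n}\le4[s_\mu]_{q,n}\le C$. Let $(1-\delta)\tilde q=q$. Lemma~\ref{lem:E} and \eqref{eq:basic1} yield
\[
\sum_{j\ge n}\sup_{I_j}|E(s_\mu,\mu b)|^{\tilde q}
\le C\sum_{j\ge n}\Big(\sum_{i\ge j}2^{(j-i)/2}\osc_i(s_\mu)\Big)^q\le C.
\]
By \eqref{eq:compare} we conclude that $[b]_{\tilde q,n}\le C/\mu\le C\alpha_n$.
\end{proof}

The third proposition passes from scalar to operator-valued kernels.

\begin{proposition}\label{prop:transfer}
Let $(P_j)$ and $(Q_j)$ be finite families in $\calL(X)$ with $\|\sum_j\pm P_j\|\le1$ and $\|\sum_j\pm Q_j\|\le1$ for all choices of signs. If $\calM(k_j)\le1$ for all $j$, then
\[
\calM_p\Big(\sum_jk_jP_jQ_j\Big)\le C_{p,X},\qquad1\le p<\infty.
\]
\end{proposition}

\begin{proof}
We regard $X$ as a subspace of $L^r(\mathcal O)$. For independent random signs $\epsilon_j$ we have $\sum_jP_jy_j=\E(\sum_j\epsilon_jP_j)(\sum_j\epsilon_jy_j)$. Khintchine's inequality therefore gives
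\begin{equation}\label{eq:square}
\Big\|\sum_jP_jy_j\Big\|\le C\Big\|\Big(\sum_j|y_j|^2\Big)^{1/2}\Big\|_{L^r},\qquad
\Big\|\Big(\sum_j|Q_jx|^2\Big)^{1/2}\Big\|_{L^r}\le C\|x\|.
\end{equation}
Fix the times $t_i$ and a finite set $F\subseteq[0,T]$. For $\ell^2$-valued martingale differences $(d_{ij})_j$ we claim that
\[
\E\Big(\sum_j\max_{t\in F}\Big|\sum_{t_i\le t}k_j(t-t_i)d_{ij}\Big|^2\Big)^{r/2}
\le C_r\,\E\Big(\sum_j\Big|\sum_id_{ij}\Big|^2\Big)^{r/2}.
\]
For $r=2$ this follows from $\calM(k_j)\le1$ and Doob's inequality. For other $r$ we use extrapolation with $Y=\ell^2$, $Z=\ell^2(\ell^\infty(F))$ and $U_iy=(\one_{\{t_i\le t\}}k_j(t-t_i)y_j)_{j,t}$, and then Doob's inequality again.

Now let $M$ be an $X$-valued $L^r$-martingale. Apply the claim to $d_{ij}=(Q_jd_i)(o)$ for almost every $o\in\mathcal O$, and integrate over $\mathcal O$. With $K=\sum_jk_jP_jQ_j$, the estimates \eqref{eq:square} give
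\[
\E\max_{t\in F}\Big\|\sum_{t_i\le t}K(t-t_i)d_i\Big\|^r\le C\,\E\|M_N\|^r.
\]
Extrapolation with $Y=X$ and $Z=\ell^\infty(F;X)$ yields the bound for the exponent $p$. The constants do not depend on $F$, so $F$ may increase to a dense set containing $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T\ge1$ and angles $\omega<\chi<\psi<\pi-\theta$.

\smallskip
\emph{Step 1: The scalar equations.} We show that $\sup_{\mu\in\Sigma_\psi}\calM(s_\mu)<\infty$. Under (3b) this follows from Proposition~\ref{prop:variation}(i) with $\tilde q<2$, estimate \eqref{eq:basic1} and Proposition~\ref{prop:scalar}.

Assume (3a). By \eqref{eq:sector} and the Paley--Wiener theorem, $k_\mu(t)=e^{-wt}s_\mu(t)$ belongs to $L^2(\R_+)$. We extend it continuously to $\R$ by $k_\mu(-t)=\overline{k_{\bar\mu}(t)}$. Note that the parameter is conjugated as well. With $\lambda=w+i\xi$, the Fourier transform of $k_\mu$ is
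\[
F_\mu(\xi)=\hat s_\mu(\lambda)+\overline{\hat s_{\bar\mu}(\lambda)}
=\frac{2w+2\mu\Re(\lambda\hat a(\lambda))}{|\lambda|^2\,(1+\mu\hat a(\lambda))\,(1+\mu\overline{\hat a(\lambda)})}.
\]
For $\mu>0$ it is nonnegative, as in \cite{PZ}. Testing against Gaussians then gives $\int_\R F_\mu=2\pi k_\mu(0)=2\pi$. For general $\mu\in\Sigma_\psi$, estimate \eqref{eq:sector} shows that $|F_\mu|\le c_0^{-2}F_{|\mu|}$. Hence $\|F_\mu\|_{L^1}\le2\pi c_0^{-2}$. By Fourier inversion,
\[
\sum_{t_i\le t}s_\mu(t-t_i)d_i=\frac1{2\pi}\int_\R F_\mu(\xi)\,e^{\lambda t}\sum_{t_i\le t}e^{-\lambda t_i}d_i\,d\xi.
\]
The inequalities of Minkowski and Doob yield $\calM(s_\mu)\le2c_0^{-2}e^{wT}$.

In both cases put $f_t(z)=s_{z-\rho}(t)$. Outside a bounded set, $\overline{\Sigma_\chi}-\rho$ is contained in $\Sigma_\psi$. On bounded sets of parameters, $s_\mu$ is bounded in $W^{1,1}(0,T)$. So \eqref{eq:trivial} implies
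\begin{equation}\label{eq:uniform}
\sup_{t\le T}|f_t(z)|\le\calM(s_{z-\rho})\le C,\qquad z\in\overline{\Sigma_\chi}.
\end{equation}

\smallskip
\emph{Step 2: The resolvent.} Set $S(t)=f_t(B)$ and $R=(1+B)^{-1}$. These operators commute, and $S$ is strongly continuous by the convergence lemma. We have
\[
\frac{f_t(z)}{1+z}=\frac1{1+z}+\int_0^ta(t-\tau)f_\tau(z)\frac{\rho-z}{1+z}\,d\tau.
\]
Approximating $\tau\mapsto f_\tau$ by step functions and using the convergence lemma, we obtain $S(t)Rx=Rx+(a*SARx)(t)$ for $x\in X$. Thus $S$ is a resolvent. By density,
\begin{equation}\label{eq:weakres}
\lb S(t)x,x^*\rb=\lb x,x^*\rb+\big(a*\lb Sx,A^*x^*\rb\big)(t),\qquad x\in X,\ x^*\in D(A^*).
\end{equation}

\smallskip
\emph{Step 3: The maximal inequality for approximate resolvents.} As in \cite{KaW}, we use the functions
\[
\Phi_z(\zeta)=\frac{z^{1/2}\zeta^{1/2}}{z-\zeta},\qquad z\in\partial\Sigma_\chi\setminus\{0\},\ \zeta\in\Sigma_\omega.
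\]
They have no zeros, and $|\Phi_z(\zeta)|\le C\min\{|\zeta/z|,|z/\zeta|\}^{1/2}$. Let $\Gamma_n$ be the part of the positively oriented boundary $\partial\Sigma_\chi$ where $2^{-n}\le|z|\le2^n$. Define
\[
S_n(t)=\frac1{2\pi i}\int_{\Gamma_n}f_t(z)\Phi_z(B)\frac{dz}z.
\]
Then $S_n\in W^{1,1}(0,T;\calL(X))$. By Cauchy's formula and \eqref{eq:uniform}, the corresponding scalar integrals tend to $f_t$ pointwise and boundedly on $\Sigma_\omega$. Hence the operators $S_n(t)$, $t\le T$, are uniformly bounded and converge strongly to $S(t)$.

Let $\varphi_z$ be a holomorphic square root of $\Phi_z$. For $\tau\in[1,2]$ and either of the two rays, put $z_j=2^j\tau e^{\pm i\chi}$. Since $\sum_j|\varphi_{z_j}|\le C$ on $\Sigma_\omega$, all signed sums of the operators $\varphi_{z_j}(B)$ are uniformly bounded. Each ray contributes to $S_n(t)$ a constant multiple of
\[
\int_1^2\sum_{j=-n}^{n-1}f_t(z_j)\,\varphi_{z_j}(B)^2\,\frac{d\tau}\tau.
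\]
Proposition~\ref{prop:transfer}, \eqref{eq:uniform} and Minkowski's inequality give
\begin{equation}\label{eq:Sn}
\sup_n\calM_p(S_n)<\infty,\qquad1\le p<\infty.
\end{equation}

The operators $G_\eps=B(\eps+B)^{-1}(1+\eps B)^{-1}$ are uniformly bounded and tend strongly to $I$ as $\eps\to0$. The calculus yields $\|\Phi_z(B)G_\eps\|\le C_\eps\min\{|z|,|z|^{-1}\}^{1/2}$. Proposition~\ref{prop:transfer} with a single summand thus shows
\begin{equation}\label{eq:tail}
\calM_1((S_{n'}-S_n)G_\eps)\le C_\eps2^{-n/2},\qquad n'>n.
\end{equation}

\smallskip
\emph{Step 4: Existence and path regularity.} Suppose first that $L$ is a martingale with $\E\sup_{t\le T}\|L(t)\|<\infty$. A c\`adl\`ag path on $[0,T]$ has relatively compact range, so $\E\sup_{t\le T}\|(I-G_\eps)L(t)\|\to0$. Split $L=G_\eps L+(I-G_\eps)L$. By \eqref{eq:conttime}, \eqref{eq:Sn} and \eqref{eq:tail}, the sequence $S_n\diamond L$ is Cauchy for the norm $\E\sup_{t\le T}\|\cdot\|$.

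Every c\`adl\`ag local martingale can be stopped so that it has an integrable supremum on $[0,T]$. Since $\diamond$ is defined pathwise, $S_n\diamond L$ converges in general to an adapted process $v$, locally uniformly in probability. The processes $S_n\diamond L-S_n(0)L$ are continuous, and $S_n(0)L\to L$ locally uniformly. Hence $v-L$ is continuous. Put $u=Su_0+v$. Then \eqref{eq:max} follows from \eqref{eq:conttime}, \eqref{eq:Sn} and Fatou's lemma.

From $1*(S_n\diamond L)=S_n*L$ we get $1*v=S*L$. With \eqref{eq:weakres} this gives
\[
1*\lb v,x^*\rb=1*\lb L,x^*\rb+1*a*\lb v,A^*x^*\rb.
\]
Taking right derivatives and adding \eqref{eq:weakres} for $x=u_0$, we see that $u$ is a weak solution. For a local $L^2$-martingale in a Hilbert space, integration by parts gives $S_n\diamond L(t)=\int_0^tS_n(t-s)\,dL(s)$. Dominated convergence for stochastic integrals then yields the stated formula.

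\smallskip
\emph{Step 5: Uniqueness.} Let $u$ be a weak solution for $u_0=0$ and $L=0$, and set $y=Ru$. We test with $x^*=R^*y^*$, where $y^*$ runs through a countable norming set. By Fubini's theorem, almost every path satisfies $y=a*Ay$ almost everywhere. The resolvent equation gives $1*y=S*(y-a*Ay)=0$. So almost every path of $u$ vanishes almost everywhere. The weak equation now shows that $u(t)=0$ almost surely for each $t$.
\end{proof}

For Theorem~\ref{thm:sharp} we adapt the notion of sequential shattering of Rakhlin, Sridharan and Tewari \cite{RST}. We call a function $k$ on $[0,1]$ \emph{$(N,\eps)$-shattering} if there are numbers $z_i\in\C$ with $|z_i|=1$ and $c_i\in\R$ with the following property. For each $\varsigma\in\{-1,1\}^N$ there are times $0\le\tau_1<\dots<\tau_{N+1}\le1$, where $\tau_i$ depends only on $\varsigma_1,\dots,\varsigma_{i-1}$, such that
\begin{equation}\label{eq:shatter}
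\varsigma_i\big(\Re(z_ik(\tau_{N+1}-\tau_i))-c_i\big)\ge\eps,\qquad i=1,\dots,N.
\end{equation}
Since both signs occur, $|c_i|$ and $\eps$ are then at most $\|k\|_\infty$.

\begin{lemma}\label{lem:shatter}
Let $a$ be $1$-regular with {\rm(P)}. Suppose that $s_{\nu_l^2}$ is $(N_l,\eps_l)$-shattering, where $\nu_l\in\N$, $\eps_l>0$ and $\eps_l^2N_l\to\infty$. Then $a$ produces unbounded paths.
\end{lemma}

\begin{proof}
We first fix $l$, omit it, and write $k=s_{\nu^2}$. Let $h>0$ be smaller than all gaps $\tau_{i+1}-\tau_i$. Define recursively
\[
\xi_i=h^{-1/2}(W(\tau_i+h)-W(\tau_i)),\qquad\varsigma_i=\operatorname{sign}\xi_i.
\]
The $\tau_i$ become stopping times, and the $\xi_i$ are independent standard Gaussians by the strong Markov property. The process $g=(Nh)^{-1/2}\sum_iz_i\one_{(\tau_i,\tau_i+h]}$ is predictable and $\int|g|^2\,dt=1$. Put $M=\int g\,dW$.

Let $\tilde M$ be the step process with jumps $N^{-1/2}z_i\xi_i$ at the times $\tau_i$. The difference $M-\tilde M$ is supported on a set of measure $Nh$, and the law of its supremum norm does not depend on $h$. Since $k'\in L^1(0,1)$, it follows that
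\[
k\diamond M(\tau_{N+1})-N^{-1/2}\sum_iz_ik(\tau_{N+1}-\tau_i)\xi_i=k'*(M-\tilde M)(\tau_{N+1})
\]
tends to $0$ in probability as $h\to0$. By \eqref{eq:shatter},
\[
\Re\Big(N^{-1/2}\sum_iz_ik(\tau_{N+1}-\tau_i)\xi_i\Big)
\ge\eps\sqrt N\cdot\frac1N\sum_i|\xi_i|+N^{-1/2}\sum_ic_i\xi_i.
\]

Now let $l\to\infty$. By \eqref{eq:basic1}, the last term has bounded variance and $N_l\to\infty$. For sufficiently small $h=h_l$, the law of large numbers shows that $\sup_{[0,1]}|s_{\nu_l^2}\diamond M_l|\to\infty$ in probability. As $\E\sup|M_l|^2\le4$ and each $s_{\nu^2}$ belongs to $W^{1,1}(0,1)$, this forces $\nu_l\to\infty$. After passing to a subsequence, the $\nu_l$ are distinct and
\[
\P\Big(\sup_{[0,1]}|s_{\nu_l^2}\diamond M_l|\le4^l\Big)\le2^{-l}.
\]
Let $e_\nu$ be the normalized eigenfunction with $Ae_\nu=-\nu^2e_\nu$, and take $g=\sum_{l\ge1}2^{-l}g_le_{\nu_l}$. By uniqueness for the scalar equation, $\lb u,e_{\nu_l}\rb$ is a modification of the continuous process $2^{-l}s_{\nu_l^2}\diamond M_l$. The Borel--Cantelli lemma finishes the proof.
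\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The kernel for (ii) is constructed in Example~\ref{ex:endpoint}. To prove (i), let $\mathcal N_\nu(\eps)$ be the largest number of pairs $(y_i,x_i)$ such that
\[
2^{-j_{i+1}}\le y_i<x_i\le2^{-j_i}\quad\text{and}\quad|s_{\nu^2}(x_i)-s_{\nu^2}(y_i)|\ge\eps
\]
for some integers $n_0\le j_1<j_2<\cdots$. This number is finite, and by \eqref{eq:basic1} it vanishes for $\eps>C$. Grouping increments by size, we get
\[
[s_{\nu^2}]_{q_2,n_0}^{q_2}\le C\sum_{l\in\mathbb Z}2^{-lq_2}\mathcal N_\nu(2^{-l}).
\]
Take $2<q_1<q_2<q$. If $\eps^{q_1}\mathcal N_\nu(\eps)$ were bounded in $\nu$ and $\eps$, Proposition~\ref{prop:variation}(ii) would give $[b]_{q,n}\le C\alpha_n$. So this quantity is unbounded.

Fix $\nu$ and $\eps$ with $\mathcal N_\nu(\eps)\ge1$, and write $k=s_{\nu^2}$. For an integer $R\ge3$ we keep every $R$-th pair and relabel. There remain $N\ge\mathcal N_\nu(\eps)/R$ pairs, and they satisfy $x_{i+1}\le2^{1-R}y_i$. Set $\tau_1=0$, and let $\tau_{i+1}-\tau_i$ be $x_i$ if $\varsigma_i=1$ and $y_i$ otherwise. Then $\tau_{N+1}\le1$ and $\tau_{N+1}-\tau_{i+1}\le2^{2-R}y_i$. By \eqref{eq:holder} and \eqref{eq:basic1},
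\[
|k(\tau_{N+1}-\tau_i)-k(\tau_{i+1}-\tau_i)|\le C2^{-R/2}\le\eps/4
\]
for a suitable $R\le C\log(2+1/\eps)$. Choose $z_i$ with $z_i(k(x_i)-k(y_i))\ge\eps$, and put $c_i=\frac12\Re(z_i(k(x_i)+k(y_i)))$. Then $k$ is $(N,\eps/4)$-shattering. Finally,
\[
\eps^2N\ge\frac{\eps^{2-q_1}}R\,\eps^{q_1}\mathcal N_\nu(\eps)\ge C^{-1}\eps^{q_1}\mathcal N_\nu(\eps)
\]
can be made arbitrarily large, and Lemma~\ref{lem:shatter} applies.
\end{proof}

\begin{remark}
The assumptions on the operator in Theorem~\ref{thm:main} cannot be relaxed in the two obvious ways. The kernel $a=1$ satisfies (3a) and (P) with $\theta=\pi/2$. By \cite[Theorem~1.1]{VvW}, the conclusion can fail on a Hilbert space if $-A$ is merely sectorial of angle $0$. By \cite[Theorem~1.2]{VvW}, it can also fail if $-A$ has a bounded $H^\infty(\Sigma_\omega)$-calculus for all $\omega>\pi/2$, even when the resolvent exists.
\end{remark}

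\begin{remark}
Equations that are not parabolic, such as the one with $a(t)=t$, are outside our setting. For self-adjoint $A$ this kernel is covered by \cite{PZ}. We also do not characterize the admissible kernels at the critical exponent $q=2$.
\end{remark}

\section{Applications}

\subsection{Examples of kernels}
The first three examples satisfy the hypotheses of Theorem~\ref{thm:main} in situations not covered by \cite{SV}.

\begin{example}\label{ex:frac}
Let $a(t)=t^{\beta-1}/\Gamma(\beta)$ with $0<\beta<2$. Since $\hat a(\lambda)=\lambda^{-\beta}$, conditions (3a) and (P) hold with $\theta=\beta\pi/2$. So every angle $\omega<\pi-\beta\pi/2$ is admissible. For $\beta<1$ this includes all generators of contraction semigroups on Hilbert spaces, see \cite[Chapter~7]{Haase}.
\end{example}

\begin{example}
Let $a$ have bounded variation on $\R_+$, with $a(0+)>0$. Then $\lambda\hat a(\lambda)\to a(0+)$ uniformly as $\Re\lambda\to\infty$. Hence (3a) holds, and every $\omega<\pi/2$ is admissible. Such kernels need not be $1$-regular. For $a=1+\one_{[0,1]}$ we have $\lambda\hat a(\lambda)=2-e^{-\lambda}$, so $\lambda\hat a'/\hat a$ is unbounded on vertical lines. This kernel describes the delay equation $du=(2Au(t)-Au(t-1))\,dt+dL$ with zero history.
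\end{example}

\begin{example}
Fix $\eps\in(\sin\frac{3\pi}8,1)$. For $\gamma>0$ put $\eps_\gamma=\eps/\cosh(\pi\gamma/2)$ and
\[
a(t)=t^{-1/4}\Big(\frac1{\Gamma(\frac34)}+\eps_\gamma\Re\frac{t^{i\gamma}}{\Gamma(\frac34+i\gamma)}\Big),
\qquad\hat a(\lambda)=\lambda^{-3/4}\big(1+\eps_\gamma\cos(\gamma\log\lambda)\big).
\]
On the right half-plane, $\eps_\gamma|\cos(\gamma\log\lambda)|$ and $\eps_\gamma|\sin(\gamma\log\lambda)|$ are at most $\eps$. So $a$ is $1$-regular and satisfies (P) with $\theta=7\pi/8$. Stirling's formula gives $\eps_\gamma/|\Gamma(\frac34+i\gamma)|=O(\gamma^{-1/4})$. For large $\gamma$ we thus have $a>0$, and (3b) holds.

On the positive imaginary axis, the last factor of $\hat a$ runs through the ellipse with centre $1$ and semi-axes $\eps$ and $\eps\tanh(\pi\gamma/2)$. For large $\gamma$ its argument exceeds $3\pi/8$ somewhere. By continuity, $\Re(\lambda\hat a(\lambda))<0$ at some point $\lambda_0$ with $\Re\lambda_0>0$, and then at all points $e^{2\pi n/\gamma}\lambda_0$. So the condition of \cite{PZ} fails on every half-plane.
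\end{example}

The remaining examples have logarithmic singularities. Write $\ell=\ell(t)=\log_2(1/t)$. We prescribe $b$ on $(0,\frac12]$ and extend it to a smooth real function which is constant on $[1,\infty)$.

\begin{lemma}\label{lem:log}
Let $\gamma>0$. Assume that $\ell(t)b(t)\to1$ as $t\to0$, and that $|t^jb^{(j)}(t)|\le C\ell^{-1-\gamma}$ for $j=1,2,3$ and $t\le\frac12$. Then $a=b'$ is integrable and, as $|\lambda|\to\infty$ with $\Re\lambda\ge0$,
\[
\hat a(\lambda)\log_2|\lambda|\to1,\qquad|\lambda\hat a'(\lambda)|\le C(\log_2|\lambda|)^{-1-\gamma}.
\]
In particular, for each $\theta\in(0,\pi)$ and large $w$, the kernel satisfies {\rm(P)} and is $1$-regular. Both $|\hat a(2^n)|$ and $\alpha_n$ are comparable to $1/n$.
\end{lemma}

\begin{proof}
Let $t_0=1/|\lambda|$. We have
\[
\hat a(\lambda)-b(t_0)=\int_0^\infty\big(e^{-\lambda t}-\one_{[0,t_0]}(t)\big)a(t)\,dt,\qquad
\lambda\hat a'(\lambda)=-\lambda\int_0^\infty e^{-\lambda t}ta(t)\,dt.
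\]
In both expressions, the interval $(0,t_0)$ contributes at most $|\lambda|\int_0^{t_0}t|a|\,dt\le C\ell(t_0)^{-1-\gamma}$. On $(t_0,\infty)$ we integrate by parts, once in the first and twice in the second expression. The boundary terms obey the same bound, and so does $t_0\int_{t_0}^\infty(|a'|+|(ta)''|)\,dt$.
\end{proof}

\begin{example}
Let $b=\ell^{-1}+\ell^{-1-\gamma}\cos(\pi\ell)$ with $0<\gamma<1$. Lemma~\ref{lem:log} applies. The first summand has $[\,\cdot\,]_{q,n}\le2/n$. For the second, $[\,\cdot\,]_{q,n}$ is comparable to $(\sum_{j\ge n}j^{-(1+\gamma)q})^{1/q}$, and thus to $n^{1/q-1-\gamma}$. Hence $(V_q)$ holds if and only if $q\ge1/\gamma$. Theorem~\ref{thm:main} applies if $\gamma>\frac12$, while the kernel produces unbounded paths if $\gamma<\frac12$.
\end{example}

\begin{example}[The exponent $q=2$]\label{ex:endpoint}
We prove Theorem~\ref{thm:sharp}(ii). For each $d\in\N$ we choose $\Delta_d>0$ and a real function $g_d\in C_c^\infty(\frac12,1)$ with $|g_d|\le1$ which displays every sign pattern of length $d$. By this we mean that for each $\varsigma\in\{-1,1\}^d$ there is $x(\varsigma)\le1$ with
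\[
g_d(x(\varsigma)-j\Delta_d+y)=\varsigma_j,\qquad1\le j\le d,\ 0\le y\le\Delta_d/2.
\]
To obtain it, place $2^d$ blocks of length $(d+1)\Delta_d$ side by side in $(\frac12,1)$. Take $R_d\in\N$ with $2^{2-R_d}\le\Delta_d$. Then take perfect squares $n_d\ge16$ such that $n_{d+1}\ge4n_d$ and $R_d+\|g_d\|_{C^3}\le n_d^{1/20}$. Define
\[
b=\frac1\ell+\sum_dn_d^{-5/4}G_d,\qquad G_d(t)=\sum_{i=1}^{\sqrt{n_d}}g_d(2^{n_d+iR_d}t).
\]
The function $G_d$ is supported in the window $n_d\le\ell\le n_d+R_d\sqrt{n_d}+1$. There $\ell\le2n_d$, so the windows are disjoint. Lemma~\ref{lem:log} applies with $\gamma=\frac15$. Each summand of $G_d$ is supported in the interior of its own interval $I_j$. Hence
\[
[b]_{2,n}\le\frac2n+2\Big(\sum_{d:\,2n_d\ge n}n_d^{-2}\Big)^{1/2}\le\frac Cn,
\]
which is $(V_2)$.

Fix a large $d$ and omit it from $n_d,R_d,\Delta_d,G_d$. We examine $s_\mu$ for $\mu=n$. On $\Re\lambda\ge2^n$ we have $|\lambda m_n'(\lambda)|\le Cn|\lambda\hat a'(\lambda)|\le Cn^{-1/5}$. By Lemma~\ref{lem:laplace}(i), both $\calR_{2^{-n}}(s_n)$ and $\calR_{2^{-n}}(nb)$ are at most $Cn^{-1/5}$. Lemma~\ref{lem:E} and bilinearity give $|E(nb,s_n)|\le Cn^{-2/5}$ on $(0,2^{-n}]$. In the window we have $nb=1+n^{-1/4}G+O(n^{-9/20})$. So \eqref{eq:identity} yields there
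\begin{equation}\label{eq:expansion}
s_n=\tfrac12-\tfrac14n^{-1/4}G+O(n^{-2/5}),
\end{equation}
with constants independent of $d$.

Divide $N=d\sqrt n$ signs into consecutive blocks $\varsigma^i\in\{-1,1\}^d$, $1\le i\le\sqrt n$. Put $\varrho_i=2^{-n-iR}$, $T_1=0$ and $T_{i+1}=T_i+x(\varsigma^i)\varrho_i$. To the sign $\varsigma^i_j$ we assign the time $T_i+j\Delta\varrho_i$, and we set $\tau_{N+1}=T_{\sqrt n+1}\le1$. These times increase and depend only on earlier signs. Moreover,
\[
\tau_{N+1}-(T_i+j\Delta\varrho_i)=\varrho_i\big(x(\varsigma^i)-j\Delta+y\big)
\quad\text{with }\ 0\le y\le2^{1-R}\le\Delta/2.
\]
At this point $G$ takes the value $\varsigma^i_j$. By \eqref{eq:expansion}, condition \eqref{eq:shatter} holds for $k=s_n$ with $\eps=n^{-1/4}/8$, if all $z_i$ equal $-1$ and all $c_i$ equal $-\frac12$. Since $n$ is a square and $\eps^2N=d/64\to\infty$, Lemma~\ref{lem:shatter} shows that $a=b'$ produces unbounded paths.
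\end{example}

\subsection{Illustration}
On $X=L^r(\R^d)$ with $1<r<\infty$, consider the time-fractional equation
\begin{equation}\label{eq:illustration}
u(t)=u_0+\frac{e^{i\vartheta}}{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}\Delta u(s)\,ds+L(t).
\end{equation}

\begin{proposition}
Let $0<\beta<2$ and $|\vartheta|<\pi-\beta\pi/2$. For every c\`adl\`ag local martingale $L$ with $L(0)=0$, equation \eqref{eq:illustration} has a unique weak solution. It has a modification for which $u-L$ is continuous and \eqref{eq:max} holds.
\end{proposition}

\begin{proof}
By Mikhlin's multiplier theorem, $-e^{i\vartheta}\Delta$ has a bounded $H^\infty(\Sigma_\omega)$-calculus on $L^r(\R^d)$ for each $\omega\in(|\vartheta|,\pi)$, see \cite[Chapter~8]{Haase}. Now combine Example~\ref{ex:frac} with Theorem~\ref{thm:main}.
\end{proof}

The theorem of \cite{SV} covers $r=2$ and $|\vartheta|<\frac\pi2\min\{\beta,2-\beta\}$. For $\beta<1$ our range contains $\vartheta=\pm\pi/2$, that is, the time-fractional Schr\"odinger equation.

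\end{document}
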